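\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{hypo}{Hypothesis}

\begin{document}
\title{Sojourn time and Fermi's Golden Rule:\\ a direct proof by rank one absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asch, Bourget, Cort\'es and Fernandez bounded the sojourn time of a perturbed embedded eigenstate from below by the inverse of Lavine's energy width, and showed that Fermi's Golden Rule gives this width to leading order. We give a short, self-contained proof of their theorem. Instead of projecting out the eigenstate we damp it by a rank one absorbing term. The analysis then reduces to a linear differential inequality for one scalar function. No limiting absorption theorem is quoted, and two commutators suffice where three were assumed.
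\end{abstract}

\section{Introduction}

Let $H$ be a selfadjoint operator in a Hilbert space $\cH$, let $\psi$ be a unit vector, and put $P=|\psi\ra\la\psi|$ and $P^\perp=1-P$. Scalar products are linear in the second argument. We are concerned with the sojourn time
\[
\cT(H,\psi):=\int_\bR|\la\psi,e^{-itH}\psi\ra|^2\,dt
\]
and with Lavine's energy width \cite{lav} at $\lambda\in\bR$,
\begin{equation}\label{eq:width}
\Delta E(H,\psi,\lambda):=\inf\big\{\epsilon>0:\ 2\epsilon\Im\la\psi,(H-\lambda-i\epsilon)^{-1}\psi\ra\ge1\big\}.
\end{equation}

The case of interest is
\[
H=H_0+\kappa V_\kappa,\qquad H_0\psi=E_0\psi,
\]
where $E_0$ may lie in the continuous spectrum of $H_0$. We write $S'=i[S,A]$ and $S''=(S')'$ for commutators with a conjugate operator $A$. Their meaning is recalled in Section \ref{sec:pert}.

\begin{hypo}[${\bf A}$]
The operators $H_0$ and $A$ are selfadjoint, $V_\kappa$ is symmetric for $\kappa\in[0,1)$, and $I$ is an open interval. With $\chi$ the spectral projection of $H_0$ on $I$:
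\begin{enumerate}
\item the group $e^{isA}$ preserves $D(H_0)$, $H_0'$ is $H_0$ bounded, and $\chi H_0'\chi\ge c\chi+K$ for some $c>0$ and some compact $K$;
\item $H_0''$ is $H_0$ bounded;
\item $V_\kappa'$ and $V_\kappa''$ are $H_0$ bounded, uniformly in $\kappa$;
\item $V_\kappa(H_0+i)^{-1}$ is bounded and norm differentiable in $\kappa$.
\end{enumerate}
\end{hypo}

This is the hypothesis of \cite{abcf} without its condition on the third commutator of $H_0$. For small $\kappa$ it makes $H$ selfadjoint on $D(H_0)$. For the remaining $\kappa$, selfadjointness is understood, as it is in \cite{abcf}. Let $H_0^\perp$ be the restriction of $H_0$ to $\operatorname{Ran}P^\perp$, and put $v_\kappa:=P^\perp V_\kappa\psi$.

\begin{theorem}\label{thm:main}
Assume $({\bf A})$, and let $E_0\in I$ be a simple eigenvalue of $H_0$ with eigenstate $\psi$. Then the limits
\[
\gamma_\kappa:=\lim_{\epsilon\searrow0}\la v_\kappa,(H_0^\perp-E_0-i\epsilon)^{-1}v_\kappa\ra
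\]
exist. Put $\lambda(\kappa):=E_0+\kappa\la\psi,V_\kappa\psi\ra-\kappa^2\Re\gamma_\kappa$ and $\Delta E:=\Delta E(H,\psi,\lambda(\kappa))$. For $\kappa\in(0,1)$,
\[
\cT(H,\psi)\ge\frac1{\Delta E},
\]
with $\cT(H,\psi)=\infty$ if $\Delta E=0$. As $\kappa\to0$,
\[
\Delta E=\kappa^2\Im\gamma_0+\cO(\kappa^{7/3}).
\]
\end{theorem}

In particular $PV_0P^\perp(H_0^\perp-E_0-i\epsilon)^{-1}P^\perp V_0P$ converges in norm to $\gamma_0P$, the operator called $F(0,E_0+i0)$ in \cite{abcf}. Theorem \ref{thm:main} thus contains \cite[Theorem 1.1]{abcf}, with the energy $\lambda(\kappa)$ and the sharper remainder that appear in its proof. The Golden Rule coefficient $\Im\gamma_0\ge0$ is allowed to vanish.

We comment on earlier work and on what is simplified. The difficult point is to control a resolvent near $E_0$ uniformly in $\kappa$. In \cite{abcf} this is quoted from two sources. The theorem of M\o ller and Westrich \cite{mw} gives $\psi\in D(A^2)$ from three commutators. Then \cite[Lemma 8.11]{hs} gives H\"older continuity of the resolvent of $P^\perp HP^\perp$. Behind this second step lie bounds on two commutators of the compressed operators $P^\perp HP^\perp$ and $P^\perp AP^\perp$, a strict Mourre estimate for this pair which is uniform in $\kappa$, and the limiting absorption principle in weighted spaces; see the account in \cite[Section 2]{cgh}.

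One may also move the eigenvalue away by adding a real multiple of $P$ to $H$, as in \cite{ahs,fms2}. Then $P$ is commuted twice with $A$, and $\psi\in D(A^2)$ is needed again. Faupin, M\o ller and Skibsted \cite{fms2} obtain the limit $\gamma_0$ from $\psi\in D(A)$ alone, but for the perturbed operator they use either $\psi\in D(A^2)$ or a priori bounds on perturbed eigenstates. More recently, sojourn times have been estimated in a rank one model in \cite{bmss}.

Our proof uses $H-iP$. The term $-iP$ controls the one direction in which the Mourre estimate fails, and $P$ is commuted with $A$ only once. As a result we need neither $\psi\in D(A^2)$, nor the compressed pair, nor spectral cutoffs of the perturbed operator, nor weighted spaces. The weaker fact $\psi\in D(A)$ follows from Taylor's formula. Beyond elementary operator theory, we quote only that $e^{isA}$ is strongly continuous on $D(H_0)$.

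Several ingredients are borrowed. The inequality $\cT\ge1/\Delta E$ is Lavine's, and the passage from a self-energy to $\Delta E$ follows \cite{abcf}. The differential inequality is the method of Mourre \cite{m}, used without energy cutoffs as in \cite{ggm}, and we extract H\"older continuity from it as in \cite{pss}. Mourre theory for dissipative operators is developed in \cite{bg,roy}, and Royer \cite{roy} shows that absorption can make up for missing positivity of the commutator. What we add is the application of this idea to the eigenprojection, and a short proof of the known regularity of $\psi$.

Section \ref{sec:abs} treats an arbitrary selfadjoint $H$ and expresses the condition in (\ref{eq:width}) through $H-iP$. Section \ref{sec:pert} contains the commutator estimates and the proof of Theorem \ref{thm:main}.

\section{Lavine's bound and the energy width in terms of $H-iP$}\label{sec:abs}

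In this section $H$ is any selfadjoint operator, $z=\lambda+i\epsilon$ with $\epsilon>0$, and $m:=\la\psi,(H-z)^{-1}\psi\ra$, so that $\Im m>0$. We call $\epsilon$ \emph{admissible} if $2\epsilon\Im m\ge1$. Since $2\epsilon\Im m\to2$ as $\epsilon\to\infty$, admissible values exist, and $\Delta E(H,\psi,\lambda)$ is their infimum.

\begin{lemma}[Lavine]\label{lem:lavine}
For every $\lambda\in\bR$ one has $\cT(H,\psi)\ge1/\Delta E(H,\psi,\lambda)$, where $1/0=\infty$.
\end{lemma}

\begin{proof}
The spectral theorem and the Cauchy--Schwarz inequality give
\[
2\Im m=\int_\bR e^{-\epsilon|t|+i\lambda t}\la\psi,e^{-itH}\psi\ra\,dt\le\sqrt{\cT(H,\psi)/\epsilon}.
\]
Hence $\cT(H,\psi)\ge1/\epsilon$ for every admissible $\epsilon$.
\end{proof}

The operator $H-iP-z$ is closed, and both it and its adjoint are bounded below by $\epsilon$, as one sees by taking imaginary parts of expectation values. So it has a bounded inverse $G$. The next lemma takes the place of the Feshbach formula in \cite[Proposition 2.6]{abcf}.

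\begin{lemma}\label{lem:rankone}
Let $\psi\in D(H)$, and put
\[
E:=\la\psi,H\psi\ra,\quad h:=P^\perp H\psi,\quad \sigma:=\la h,Gh\ra,\quad a:=E-i-z,\quad\beta:=1+\sigma/a.
\]
Then $\beta\neq0$, and $\epsilon$ is admissible if and only if $\epsilon\ge|E-\lambda-\sigma/\beta|$.
\end{lemma}

\begin{proof}
With $T=H-iP-z$ we have $T\psi=a\psi+h$ and $T^*\psi=\bar a\psi+h$. The second identity gives
\[
0=\la\psi,h\ra=\la T^*\psi,Gh\ra=a\la\psi,Gh\ra+\sigma.
\]
So $\phi:=\psi-Gh$ satisfies $\la\psi,\phi\ra=\beta$ and $T\phi=a\psi$. Thus $(H-z)\phi=(a+i\beta)\psi$, and therefore $\beta=(a+i\beta)m$. As $am\ne0$, we get $\beta\ne0$ and
\[
1/m=i+a/\beta=E-z-\sigma/\beta.
\]
Finally, $2\epsilon\Im m\ge1$ is equivalent to $|1/m+i\epsilon|\le\epsilon$.
\end{proof}

\section{The energy width of a perturbed embedded eigenstate}\label{sec:pert}

From now on the assumptions of Theorem \ref{thm:main} are in force. Put $L:=H_0-E_0$ and $U_s:=e^{isA}$, and let $\cG$ be $D(H_0)$ with the norm $\|x\|_1^2=\|x\|^2+\|Lx\|^2$. Since $U_s$ preserves $\cG$, it restricts to a strongly continuous group on $\cG$ \cite[Sections 3.2 and 6.3]{abg}.

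For symmetric $S\in\cB(\cG,\cH)$, the statement that $S'$ is $H_0$ bounded means that the form $i\la Sy,Ax\ra-i\la Ay,Sx\ra$ on $\cG\cap D(A)$ equals $\la y,S'x\ra$ with $S'\in\cB(\cG,\cH)$. Then $S'$ is symmetric and
\begin{equation}\label{eq:duhamel}
U_{-s}SU_sx-Sx=\int_0^sU_{-t}S'U_tx\,dt\qquad(x\in\cG).
\end{equation}
To see this, differentiate $\la U_ty,SU_tx\ra$ for $x,y$ in the domain of the generator of the group on $\cG$, integrate, and extend by density. Below, primes always denote commutators and dots denote derivatives.

We first remove the spectral projections and the compact term from the Mourre estimate.

\begin{lemma}\label{lem:coercive}
If $\la\varphi,\psi\ra\ne0$, there is a constant $C$ such that
\[
\tfrac c2\|x\|_1^2\le\la x,H_0'x\ra+C\big(\|Lx\|^2+|\la\varphi,x\ra|^2\big)\qquad(x\in\cG).
\]
\end{lemma}

\begin{proof}
Otherwise there are $x_n$ with $\|x_n\|_1=1$ that violate the inequality for $C=n$. Since $\la x_n,H_0'x_n\ra$ is bounded, $Lx_n\to0$ and $\la\varphi,x_n\ra\to0$. Any weak limit point of $(x_n)$ lies in $\ker L=\mathbb C\psi$ and is orthogonal to $\varphi$, so it is zero. Hence $Kx_n\to0$. Moreover $\|x_n\|\to1$, and $\|(1-\chi)x_n\|_1\to0$ because $E_0$ is interior to $I$. Now ({\bf A}).1 gives $\liminf\la x_n,H_0'x_n\ra\ge c$, whereas $\la x_n,H_0'x_n\ra<c/2$ for all $n$.
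\end{proof}

That $\psi\in D(A)$ under two commutators is known from \cite{fms1,mw}. Those papers, like \cite{cgh}, follow the Froese--Herbst strategy \cite{fh} and apply the Mourre estimate to a regularization of $A\psi$. We do the same, but choose $U_s\psi-\psi$, for which no commutator expansion is needed.

\begin{lemma}\label{lem:regular}
The vectors $\psi$ and $v_\kappa$ belong to $D(A)$, and $\|Av_\kappa\|$ stays bounded as $\kappa\to0$.
\end{lemma}

\begin{proof}
For $|s|\le1$ put $x_s:=U_s\psi-\psi$ and $\omega(s):=\sup_{|t|\le|s|}\|x_t\|_1$, which is bounded. By (\ref{eq:duhamel}), $Lx_s=LU_s\psi=\cO(s)$. For $x\in\cG$ the function $q_x(t):=\la U_tx,LU_tx\ra$ is $C^2$, with
\[
\dot q_x(0)=\la x,H_0'x\ra,\qquad\ddot q_x(t)=\la U_tx,H_0''U_tx\ra.
\]
From $L\psi=0$ we get $q_\psi(t)=\la x_t,Lx_t\ra=o(t)$, so $\dot q_\psi(0)=0$. Also $\ddot q_\psi(t)-\ddot q_\psi(0)=\cO(\omega(t))$. Taylor's formula therefore gives
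\[
q_\psi(s)-q_\psi(-s)=\cO(s^2\omega(s)).
\]
Again by $L\psi=0$, we have $q_\psi(s)=q_{x_s}(0)$ and $q_\psi(-s)=q_{x_s}(-s)$. Taylor's formula for $q_{x_s}$ shows that the same difference equals
\[
s\la x_s,H_0'x_s\ra+\cO(s^2\|x_s\|_1^2).
\]
Comparing the two expressions, we find $\la x_s,H_0'x_s\ra=\cO(|s|\omega(s))$.

Choose $\varphi\in D(A)$ with $\la\varphi,\psi\ra\ne0$. Then $|\la\varphi,x_s\ra|\le|s|\,\|A\varphi\|$, and Lemma \ref{lem:coercive} yields $\|x_s\|_1^2\le C(|s|\omega(s)+s^2)$. The right side increases with $|s|$, so it also bounds $\omega(s)^2$. Hence $\omega(s)=\cO(s)$. By (\ref{eq:duhamel}) it follows that
\[
(U_s-1)V_\kappa\psi=V_\kappa x_s-(V_\kappa U_s-U_sV_\kappa)\psi=\cO(s)
\]
for each $\kappa$, and uniformly for small $\kappa$. By the spectral theorem and Fatou's lemma, a bound $\|(U_s-1)y\|\le C|s|$ implies $y\in D(A)$ and $\|Ay\|\le C$. Apply this to $\psi$ and to $V_\kappa\psi$.
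\end{proof}

We come to the main estimate. For small $\kappa\ge0$ and $\Im z>0$ define
\[
\Phi_\kappa(z,v):=\la v,(H_0+\kappa V_\kappa-iP-z)^{-1}v\ra.
\]

\begin{propo}\label{prop:cont}
There is $\delta\in(0,1)$ such that for every $M$ there is a constant $C$ with
\[
|\Phi_\kappa(z,v)-\Phi_0(\tilde z,\tilde v)|\le Cd^{1/3},\qquad d:=\kappa+|z-\tilde z|+\|v-\tilde v\|,
\]
whenever $0\le\kappa\le\delta$, the points $z,\tilde z$ lie in the open upper half plane within distance $\delta$ of $E_0$, and $v,\tilde v\in D(A)$ have graph norm at most $M$.
\end{propo}

\begin{proof}
For $0\le\theta\le\delta$ consider the operators
\[
T:=H-z-iP-i\theta H',\qquad T^\dagger:=H-\bar z+iP+i\theta H'
\]
in $\cB(\cG,\cH)$. They satisfy $\la y,Tx\ra=\la T^\dagger y,x\ra$ on $\cG$. All constants below are independent of $\kappa,z,\theta$.

\emph{Step 1: an a priori bound.} For $x\in\cG$ we have
\[
\|Lx\|\le\|Tx\|+\|Px\|+C\delta\|x\|_1,\qquad\la x,H_0'x\ra\le\la x,H'x\ra+C\delta\|x\|_1^2,
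\]
with $C$ independent of small $\delta$. So for small $\delta$, Lemma \ref{lem:coercive} with $\varphi=\psi$ gives
\[
\tfrac c4\|x\|_1^2\le\la x,H'x\ra+C_1\big(\|Tx\|^2+\|Px\|^2\big).
\]
The imaginary part of $\la x,Tx\ra$ gives
\[
\theta\la x,H'x\ra+\|Px\|^2\le|\la x,Tx\ra|.
\]
Fix $\delta$ so small that also $C_1\delta\le1/2$. The last two inequalities combine to
\begin{equation}\label{eq:apriori}
\theta\|x\|_1^2+\|Px\|^2\le C\big(|\la x,Tx\ra|+\theta\|Tx\|^2\big),
\end{equation}
and the same argument applies to $T^\dagger$.

In particular $\theta\|x\|_1\le C\|Tx\|$. The map $T:\cG\to\cH$ is invertible at $\theta=0$ by Section \ref{sec:abs}, hence for small $\theta$. The lower bound just obtained extends this to all $\theta\in[0,\delta]$ by the method of continuity. Likewise $T^\dagger$ is invertible.

\emph{Step 2: the differential inequality.} Put
\[
u:=T^{-1}v,\qquad w:=(T^\dagger)^{-1}v,\qquad f(\theta):=\la v,u\ra=\la w,v\ra,\qquad p:=1+|f|.
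\]
Then $f$ is $C^1$ on $[0,\delta]$, with $f(0)=\Phi_\kappa(z,v)$ and $\dot f=i\la w,H'u\ra$. Constants may now depend on $M$. By (\ref{eq:apriori}), for $\theta>0$,
\begin{equation}\label{eq:uw}
\|u\|_1+\|w\|_1\le C\sqrt{p/\theta},\qquad\|Pu\|+\|Pw\|\le C\sqrt p.
\end{equation}

Since $\psi\in D(A)$, formula (\ref{eq:duhamel}) holds for $P$, with $P'=i|\psi\ra\la A\psi|-i|A\psi\ra\la\psi|$. By linearity it holds for $T$, with $T'=H'-iP'-i\theta H''$. Differentiating the identity
\[
\la w,(TU_s-U_sT)u\ra=\la v,U_su\ra-\la w,U_sv\ra
\]
at $s=0$ gives $\la w,T'u\ra=i\la Av,u\ra-i\la w,Av\ra$. Therefore
\[
\dot f=\la w,Av\ra-\la Av,u\ra-\la w,P'u\ra-\theta\la w,H''u\ra.
\]
By (\ref{eq:uw}) the first two terms are at most $C\sqrt{p/\theta}$ in modulus, and the last is at most $Cp$. For the third,
\begin{equation}\label{eq:key}
|\la w,P'u\ra|\le\|A\psi\|\big(\|Pw\|\,\|u\|+\|w\|\,\|Pu\|\big)\le Cp/\sqrt\theta.
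\end{equation}
Altogether,
\[
|\dot f|\le C\theta^{-1/2}(1+|f|).
\]
Step 1 bounds $f(\delta)$, and $\theta^{-1/2}$ is integrable. By Gronwall's lemma, $|f|\le C$ on $[0,\delta]$. Consequently
\begin{equation}\label{eq:final}
|f(\theta)-f(0)|\le C\sqrt\theta,\qquad\|u\|_1+\|w\|_1\le C/\sqrt\theta.
\end{equation}

\emph{Step 3: comparison.} Mark by a tilde the objects built from $(0,\tilde z,\tilde v)$ in place of $(\kappa,z,v)$, with the same $\theta$. Then
\[
f(\theta)-\tilde f(\theta)=\la\tilde w,(\tilde T-T)u\ra+\la v-\tilde v,u\ra+\la\tilde w,v-\tilde v\ra,
\]
and $\tilde T-T$ has norm at most $Cd$ in $\cB(\cG,\cH)$. So (\ref{eq:final}) gives
\[
|f(0)-\tilde f(0)|\le C\big(\sqrt\theta+d/\theta\big).
\]
We may assume $d>0$. As $d\le3\delta+2M$, the choice $\theta=\min\{\delta,d^{2/3}\}$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $P$ commutes with $H_0$ and $v_\kappa\perp\psi$,
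\[
\Phi_0(z,v_\kappa)=\la v_\kappa,(H_0^\perp-z)^{-1}v_\kappa\ra.
\]
By Lemma \ref{lem:regular} and Proposition \ref{prop:cont}, this function satisfies the Cauchy criterion as $z\to E_0$ in the upper half plane. So $\gamma_\kappa$ exists, and $\Im\gamma_\kappa\ge0$. By ({\bf A}).4 we have $\|v_\kappa-v_0\|=\cO(\kappa)$, so the proposition also gives $\gamma_\kappa=\gamma_0+\cO(\kappa^{1/3})$. The bound on $\cT$, including the case $\Delta E=0$, is Lemma \ref{lem:lavine}.

Now let $\kappa$ be small and $z=\lambda(\kappa)+i\epsilon$ with $0<\epsilon\le\kappa$, so that $z-E_0=\cO(\kappa)$. In Lemma \ref{lem:rankone} we have $h=\kappa v_\kappa$ and $E-\lambda(\kappa)=\kappa^2\Re\gamma_\kappa$. Proposition \ref{prop:cont}, with $\tilde v=v_\kappa$ and $\tilde z\to E_0$, yields
\[
\sigma=\kappa^2\Phi_\kappa(z,v_\kappa)=\kappa^2\gamma_\kappa+\cO(\kappa^{7/3}).
\]
Since $|a|\ge1$, we have $\beta=1+\cO(\kappa^2)$. Thus there is $C>0$ such that, for all $\epsilon\in(0,\kappa]$,
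\[
\Big|\,|E-\lambda(\kappa)-\sigma/\beta|-\kappa^2\Im\gamma_0\Big|\le C\kappa^{7/3}.
\]
For small $\kappa$ the number $\kappa^2\Im\gamma_0+C\kappa^{7/3}$ lies in $(0,\kappa]$. By Lemma \ref{lem:rankone} it is admissible, while no $\epsilon<\kappa^2\Im\gamma_0-C\kappa^{7/3}$ is. Hence $|\Delta E-\kappa^2\Im\gamma_0|\le C\kappa^{7/3}$.
\end{proof}

\begin{remark}
Estimate (\ref{eq:key}) explains why $A^2\psi$ never appears. Absorption makes the bounds on $Pu$ and $Pw$ in (\ref{eq:uw}) better by a factor $\sqrt\theta$ than those on $u$ and $w$, and each term of $P'$ contains one of these two vectors. So $P'$ can be treated as an integrable error. It does not have to be included in the deformation $-i\theta H'$, where it would be commuted with $A$ once more. This also enlarges the scope of the theorem, since two bounded commutators do not imply $\psi\in D(A^2)$; see \cite[Example 1.4]{fms1}.
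\end{remark}

\end{document}
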